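\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}[1]{{\bf (#1)}}
\DeclareMathOperator{\Ent}{Ent}
\newtheorem{THM}{Theorem}[section]
\newtheorem{COR}{Corollary}[section]
\newtheorem{PROP}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{REM}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Two-Sided Concentration Bounds for Robbins--Monro Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frikha and Menozzi proved a Gaussian concentration bound for Robbins--Monro algorithms with Lipschitz update, sub-Gaussian innovations and uniformly attractive mean field. We identify the right hypothesis and the right exponent. For noise that is also Gaussian from below, concentration at the central limit scale holds if and only if the mean ODE is globally exponentially stable, at a rate above a threshold fixed by the steps. In that case $\sqrt{-\log\P(|\theta_n-\theta^*|\ge r)}$ is given by a quasi-potential, up to an additive constant and a relative error that tends to zero uniformly in $r$. The upper bounds need no non-degeneracy. They yield the central limit variance in the exponent on a fixed neighbourhood of the target.
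\end{abstract}
\subjclass[2020]{62L20, 60E15, 60F10}
\keywords{Non asymptotic bounds, stochastic approximation, Gaussian concentration, quasi-potential, relative entropy}
\maketitle

\section{Statement of the Problem}

Let $(Y_n)_{n\ge1}$ be i.i.d.\ with law $\mu$ on $\R^q$, let $H:\R^d\times\R^q\to\R^d$, and let $\theta^*$ be a zero of $h:=\E[H(\cdot,Y_1)]$. The Robbins--Monro algorithm approximates $\theta^*$ by
\begin{equation}\label{RM}
\theta_n=\theta_{n-1}-\gamma_nH(\theta_{n-1},Y_n),\qquad n\ge1,\quad\theta_0\in\R^d .
\end{equation}
The steps are positive, $\gamma_n\to0$ and $\Gamma_n:=\gamma_1+\dots+\gamma_n\to\infty$. Two assumptions from \cite{FM} are made throughout.
\begin{trivlist}
\item[\A{GC}] For some $\alpha>0$, $\E[e^{\lambda f(Y_1)}]\le\exp(\lambda\E[f(Y_1)]+\alpha\lambda^2/4)$ for all $1$-Lipschitz $f$ and all $\lambda\ge0$.
\item[\A{HL}] $H$ is Lipschitz on $\R^d\times\R^q$, with constant $L>0$.
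\end{trivlist}
Put $\kappa:=L\sqrt\alpha$ and $\sigma:=\kappa+L\,\E|Y_1-Y_2|$. Frikha and Menozzi also require $\sum\gamma_n^2<\infty$ and uniform attractivity:
\begin{trivlist}
\item[\A{HUA}] $h$ is $C^1$ and $\langle Dh(\theta)z,z\rangle\ge\underline\lambda|z|^2$ for all $\theta,z$ and some $\underline\lambda>0$.
\end{trivlist}
With $\Pi_n:=\prod_{k\le n}(1-2\underline\lambda\gamma_k+L^2\gamma_k^2)$, their Theorem 2.2 states that
\begin{equation}\label{FMB}
\P\big(|\theta_n-\theta^*|\ge r+\E|\theta_n-\theta^*|\big)\le\exp\Big(-\frac{r^2}{\kappa^2\,\Pi_n\sum_{k\le n}\gamma_k^2/\Pi_k}\Big).
\end{equation}
This leaves two questions. For which mean fields does a Gaussian bound hold? And what is the true exponent, as a function of both $n$ and $r$? We address both. We do not consider the Euler scheme, the other subject of \cite{FM}.

\subsection{Earlier work}
Fathi and Frikha \cite{FF} relaxed \A{HL} and kept \A{HUA}. Thoppe and Borkar \cite{TB} obtained local bounds, conditional on the iterate being near $\theta^*$. For contractions in an arbitrary norm, time-uniform bounds are due to Chen, Maguluri and Zubeldia \cite{CMZ}; see also \cite{Ch,PRS}. Agrawal, Maguluri and Zubeldia \cite{AMZ} replace contraction by a smooth Lyapunov function of quadratic growth when the martingale noise is bounded. Several of these papers allow multiplicative or Markovian noise, which we do not. Their constants are worst-case ones, and their lower bounds concern particular examples. The Wasserstein estimates of \cite{KS,HWZM} give the tail of the Gaussian limit as leading term, with corrections that vanish at a fixed confidence level.

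Large deviations of \eqref{RM} go back to Woodroofe \cite{Wo} in dimension one. Kushner \cite{Ku}, Dupuis and Kushner \cite{DK}, and Hult, Lindhe, Nyquist and Wu \cite{HLNW} developed path large deviations with a time-weighted action, on bounded intervals of ODE time. For constant steps, the long-run distribution is described by Freidlin--Wentzell theory \cite{FW,AIMM}. Closest to our second question is the work of Bajovi\'c, Jakoveti\'c and Kar \cite{BJK} on the last iterate of stochastic gradient descent with steps of order $1/n$. They find the exact rate function for quadratic objectives, and a large deviation upper bound for strongly convex ones. We know of no earlier two-sided estimate for nonlinear $h$ that is uniform in $(n,r)$, and of no earlier necessary and sufficient condition for Gaussian concentration.

\subsection{The mean flow and the quasi-potential}
Let $\Phi_s$ be the flow of $\dot x=-h(x)$. Its global exponential rate is
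\[
\lambda_*:=\sup\big\{\lambda\in\R:\ \exists K_\lambda,\ |\Phi_s(x)-\theta^*|\le K_\lambda e^{-\lambda s}|x-\theta^*|\ \text{ for all }x\in\R^d,\ s\ge0\big\}.
\]
Under \A{HUA} we have $\lambda_*\ge\underline\lambda$. The condition $\lambda_*>0$ is much weaker: it allows the flow to separate trajectories, and $h$ to be the gradient of a non-convex function. For the sharp results the steps must be regular.
\begin{trivlist}
\item[\A{HS}] $\beta_n:=(2\gamma_n)^{-1}\log(\gamma_{n-1}/\gamma_n)$ converges to some $\beta\in[0,\infty)$.
\end{trivlist}
Set $\beta_1:=\beta$ and, for a parameter $a>0$,
\[
\omega_n:=\sqrt{\gamma_n}+|\beta_n-\beta|,\qquad \eps_n:=\max_{1\le k\le n}\omega_k\,e^{-a(\Gamma_n-\Gamma_k)} .
\]
Then $\eps_n\to0$. The noise and its log-Laplace transform are
\[
\xi(\theta,y):=h(\theta)-H(\theta,y),\qquad\Lambda(\theta,p):=\log\E[e^{\langle p,\xi(\theta,Y_1)\rangle}].
\]
By \A{GC} and \A{HL},
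\begin{equation}\label{LAM}
0\le\Lambda(\theta,p)\le\kappa^2|p|^2/4,\qquad|\Lambda(\theta,p)-\Lambda(\theta',p)|\le2L|p|\,|\theta-\theta'| .
\end{equation}
For $0\le\delta\le\kappa^2/4$, let $\Lambda_\delta(\theta,p):=\max(\Lambda(\theta,p),\delta|p|^2)$ and $\ell_\delta(\theta,u):=\sup_p\{\langle p,u\rangle-\Lambda_\delta(\theta,p)\}$. The \emph{control} of an absolutely continuous path $(x_s)$ is $w_s:=\dot x_s+h(x_s)$. We define
\[
V_\delta(x):=\inf\Big\{\int_{-\tau}^0e^{2\beta s}\ell_\delta(x_s,w_s)\,ds:\ \tau>0,\ x_{-\tau}=\theta^*,\ x_0=x\Big\},
\]
and $V:=V_0$, $I(r):=\inf\{V(x):|x-\theta^*|\ge r\}$. Thus $V$ is the quasi-potential of \cite{FW} with the time weight of \cite{Ku,DK}. For lower bounds over the whole range we use the reverse of the first bound in \eqref{LAM}.
\begin{trivlist}
\item[\A{ND}] For some $\delta_0>0$, $\Lambda(\theta,p)\ge\delta_0|p|^2$ for all $\theta,p$.
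\end{trivlist}
This holds, for instance, if $H(\theta,(y,y'))=G(\theta,y)+y'$, where the second component of the innovation is a non-degenerate Gaussian vector independent of the first. Under \A{ND}, $V_{\delta_0}=V$.

Our method is to view the algorithm conditioned on a rare event as a controlled algorithm, whose cost is a relative entropy. This idea comes from transport inequalities \cite{Ma,DGW} and from the weak convergence approach to large deviations \cite{DE,HLNW}. We compare with the ODE on blocks of bounded length, as in \cite{BM}. The main new point is that the errors made on successive blocks do not add up: the excess of $\sqrt{V_\delta(\theta_k)/\gamma_k}$ over the square root of the entropy spent contracts geometrically.

\section{Main Results}

\subsection{Gaussian concentration}
Let $\theta_n^\sharp:=\max\{|\theta_k-\theta^*|:k\le n,\ \Gamma_k\ge\Gamma_n-1\}$, so that $\theta_n^\sharp\ge|\theta_n-\theta^*|$.

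\begin{THM}[Concentration under exponential stability]\label{T1}
Let $0<\lambda<\lambda_*$ and $v_n:=\sum_{k\le n}\gamma_k^2e^{-2\lambda(\Gamma_n-\Gamma_k)}$. For all $n\ge1$ and $r\ge0$,
\[
\P\Big(\theta_n^\sharp\ge r+C\big(e^{-\lambda\Gamma_n}|\theta_0-\theta^*|+\sigma\sqrt{v_n}\big)\Big)\le\exp\Big(-\frac{r^2}{C\kappa^2v_n}\Big).
\]
The constant $C$ depends only on $\lambda$, $L$, the steps, and one pair $(\lambda',K_{\lambda'})$ with $\lambda<\lambda'<\lambda_*$.
\end{THM}

Under \A{HS} with $\beta<\lambda$, both $v_n$ and $e^{-2\lambda\Gamma_n}$ are $O(\gamma_n)$. A union bound over unit intervals of $\Gamma$ then shows that, with probability at least $1-e^{-t}$, $|\theta_n-\theta^*|^2\le C\gamma_n(1+t+\log(1+\Gamma_n))$ for all $n\ge1$. Bounds of this order were known under the contraction or Lyapunov hypotheses quoted above. The next theorem shows that the condition on $h$ cannot be weakened.

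\begin{THM}[Characterization]\label{T2}
Assume \A{HS}, \A{ND} and $\sum\gamma_n^2<\infty$. If $\beta=0$, assume also that $h$ is differentiable at $\theta^*$. For any $\theta_0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda_*>\beta$;
\item[(b)] for some $C$, $\P(|\theta_n-\theta^*|\ge r)\le C\exp(-r^2/(C\gamma_n))$ for all $n\ge1$ and $r\ge0$.
\end{enumerate}
\end{THM}

In particular, the hypotheses of the central limit theorem do not imply (b). For $H(\theta,y)=\tanh\theta+y$ with Gaussian innovations, $\lambda_*=0$ and (b) fails.

\subsection{The exact exponent}
Let $S$ be the covariance matrix of $H(\theta^*,Y_1)$. From now on, constants may depend on $H,\mu,\theta_0,\delta$ and the steps. They never depend on $n$, $r$, $x$ or the set $\mathcal B$.

\begin{THM}[Two-sided bounds]\label{T3}
Assume \A{HS} and $\lambda_*>\beta$. Each statement below holds for some $a>0$ and $C<\infty$.

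{\rm(i)} Let $0<\delta\le\kappa^2/4$. Then $C^{-1}|x-\theta^*|^2\le V_\delta(x)\le C|x-\theta^*|^2$, and for all $n\ge1$ and all Borel sets $\mathcal B$,
\begin{equation}\label{UP}
\sqrt{-\log\P(\theta_n\in\mathcal B)}\ \ge\ \frac1{1+C\eps_n}\,\inf_{x\in\mathcal B}\sqrt{\frac{V_\delta(x)}{\gamma_n}}-C .
\end{equation}

{\rm(ii)} Under \A{ND}, \eqref{UP} holds with $V$ in place of $V_\delta$, and for all $n\ge1$ and $x\in\R^d$,
\begin{equation}\label{LOW}
\sqrt{-\log\P\big(|\theta_n-x|\le C(\sqrt{\gamma_n}+\eps_n|x-\theta^*|)\big)}\ \le\ (1+C\eps_n)\sqrt{\frac{V(x)}{\gamma_n}}+C .
\end{equation}
Moreover, for all $n\ge1$ and all $r\ge0$,
\begin{equation}\label{MAIN}
\bigg|\sqrt{-\log\P(|\theta_n-\theta^*|\ge r)}-\sqrt{\frac{I(r)}{\gamma_n}}\,\bigg|\le C\Big(1+\frac{\eps_n\,r}{\sqrt{\gamma_n}}\Big).
\end{equation}

{\rm(iii)} If $\beta=0$ and $S$ is positive definite, then, without \A{ND}, there are $r_0>0$ and $n_1$ such that \eqref{MAIN} holds for all $r\le r_0$ and $n\ge n_1$.
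\end{THM}

Since $I(r)$ has order $r^2$, the last term of \eqref{MAIN} is a relative error of order $\eps_n$. So a single inequality covers moderate deviations, large deviations and $r\to\infty$. Part (ii) contains the full large deviation principle for $\theta_n$, with speed $1/\gamma_n$ and rate function $V$, without the quadratic or gradient structure of \cite{BJK}. Part (iii) applies to bounded innovations, such as Bernoulli ones.

\begin{COR}[The central limit variance]\label{C1}
Assume \A{HS}, $\lambda_*>\beta$, and that $h$ has a differential $A$ at $\theta^*$. Let $\Sigma:=\int_0^\infty e^{2\beta s}e^{-As}Se^{-A^\top s}ds$. For every $\eta>0$ there are $r_0>0$ and $C$ such that, for all $n\ge1$ and $0\le r\le r_0$,
\[
\P\big(|\theta_n-\theta^*|\ge r+C\sqrt{\gamma_n}\big)\le\exp\Big(-\frac{r^2}{2(\|\Sigma\|_{\rm op}+\eta)\gamma_n}\Big).
\]
\end{COR}

The matrix $\Sigma$ is the limiting covariance of $(\theta_n-\theta^*)/\sqrt{\gamma_n}$ in the central limit theorem \cite{Du}, so $\|\Sigma\|_{\rm op}$ cannot be lowered. The bound reaches probabilities that are exponentially small in $1/\gamma_n$.

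For the usual steps, the threshold and the error are as follows.
\begin{itemize}
\item If $\gamma_n=c/n$, then $\beta=1/(2c)$. The condition is $2c\lambda_*>1$, and $\eps_n=O(n^{-\min(ac,1/2)})$.
\item If $\gamma_n=c/n^\rho$ with $0<\rho<1$, then $\beta=0$. The condition is $\lambda_*>0$, and $\eps_n=O(n^{-\min(\rho/2,1-\rho)})$.
\end{itemize}

\begin{REM}[Comparison with \eqref{FMB}]
Assume \A{HUA} with $\underline\lambda>\beta$. The exponent in \eqref{FMB} is then asymptotic to $2(\underline\lambda-\beta)r^2/(\kappa^2\gamma_n)$. Any path from $\theta^*$ to $x$ satisfies $|x-\theta^*|\le\int e^{\underline\lambda s}|w_s|ds$, and $\ell_\delta(\theta,u)\ge|u|^2/\kappa^2$. By Cauchy--Schwarz, $V_\delta(x)\ge2(\underline\lambda-\beta)|x-\theta^*|^2/\kappa^2$. Thus \eqref{UP} recovers the exponent of \eqref{FMB} as its worst case. On the other hand, \eqref{FMB} is centred at the exact mean, and its constants are explicit.
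\end{REM}

\begin{REM}[Gradient algorithms]
Let $H(\theta,y)=\nabla U(\theta)+y$, with standard Gaussian innovations and $\beta=0<\lambda_*$. The identity $|\dot x+\nabla U|^2=|\dot x-\nabla U|^2+4\langle\dot x,\nabla U\rangle$ gives $V=2(U-U(\theta^*))$, whether or not $U$ is convex. Taking $U$ strongly convex, but flatter at infinity than at $\theta^*$, shows that Corollary \ref{C1} does not extend to all $r$, even under \A{HUA}.
\end{REM}

\begin{REM}[The two error terms]
Let $H(\theta,y)=\theta+y$ on $\R$, with $\theta_0=0$, $\gamma_n=1/(n+1)$ and standard Gaussian innovations. Then $V(x)=x^2/2$ and $\theta_n\sim\mathcal N(0,n/(n+1)^2)$. Taking $r=\sqrt{\gamma_n}$ with $n\to\infty$, and then $r\to\infty$ with $n$ fixed, shows that neither error term in \eqref{MAIN} can be deleted. We do not claim that the order of $\eps_n$ is optimal.
\end{REM}

\begin{REM}[\A{ND} cannot be dropped from (ii)]
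Let $H(\theta,y)=h(\theta)+y$ on $\R$, with $Y_1=\pm1$ equiprobable and $\gamma_n=4/(n+8)$. Take $h$ odd and piecewise affine through $(0,0)$, $(1,2)$, $(3,\frac12)$, with $h(\theta)=\theta/6$ for $\theta\ge3$. Then $\lambda_*\ge\frac16>\beta=\frac18$, and each update is a non-decreasing function of $\theta$. If $\theta_0=0$, then $|\theta_n|\le1$ almost surely. If $\theta_0=3$, then $\P(\theta_n\ge3)\ge2^{-n}$, as one sees by taking every $Y_k=-1$. So for general noise, no function $I$ independent of $\theta_0$ satisfies \eqref{MAIN} for all $r$.
\end{REM}

\section{Abstract Estimates under a Change of Measure}

In all proofs we take $\theta^*=0$ and work on the canonical space of the innovations, with filtration $(\F_k)$. Gronwall's lemma shows that a path with control $w$ satisfies
\begin{equation}\label{GR}
|x_{s+\tau}-\Phi_\tau(x_s)|\le e^{L\tau}\int_s^{s+\tau}|w_{s'}|\,ds' .
\end{equation}
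Under \A{HS}, for $1\le k\le n$ and every $\eta>0$,
\begin{equation}\label{ST}
\Big|\log\frac{\gamma_k}{\gamma_n}-2\beta(\Gamma_n-\Gamma_k)\Big|\le2\sum_{j=k+1}^n\gamma_j\omega_j\le\eta(\Gamma_n-\Gamma_k)+C_\eta .
\end{equation}
We use repeatedly that $\sum_{k\le n}\gamma_ke^{-c(\Gamma_n-\Gamma_k)}$ is bounded in $n$ for each $c>0$.

Let $\Q$ be a probability on $\F_n$ with $t:=\Ent(\Q|\P)<\infty$, and let $\|\cdot\|$ be the norm of $L^2(\Q)$. The main example is $\Q=\P(\cdot\,|\,G)$, for which $t=-\log\P(G)$. Let $\nu_k$ be the conditional law of $Y_k$ given $\F_{k-1}$ under $\Q$, and $t_k:=\Ent(\nu_k|\mu)$. By the chain rule, $\sum_{k\le n}\E_\Q[t_k]=t$. With $u_k:=\int\xi(\theta_{k-1},y)\nu_k(dy)$ and $\zeta_k:=\xi(\theta_{k-1},Y_k)-u_k$,
\[
\theta_k=\theta_{k-1}+\gamma_k\big(-h(\theta_{k-1})+u_k+\zeta_k\big),
\]
and the $\zeta_k$ are $\Q$-martingale increments. We claim that
\begin{equation}\label{ONE}
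\frac{|u_k|^2}{\kappa^2}\le\ell_\delta(\theta_{k-1},u_k)\le t_k,\qquad\E_\Q[|\zeta_k|^2\,|\,\F_{k-1}]\le2\sigma^2+4\kappa^2t_k .
\end{equation}
The first part follows from \eqref{LAM} and the entropy inequality $\int f\,d\nu\le\Ent(\nu|\mu)+\log\int e^fd\mu$, applied to $f=\langle p,\xi\rangle$. For the second, fix $\theta$ and let $f=|\xi(\theta,\cdot)|-\int|\xi(\theta,\cdot)|d\mu$. By \A{GC}, $\int e^{\lambda f}d\mu\le e^{\kappa^2\lambda^2/4}$ for all real $\lambda$. Integrating in $\lambda$ against $\mathcal N(0,\kappa^{-2})$ gives $\int e^{f^2/(2\kappa^2)}d\mu\le\sqrt2$. Hence $\int f^2d\nu_k\le2\kappa^2t_k+\kappa^2$. We conclude using $\int|\xi|\,d\mu\le\sigma-\kappa$.

For a block of indices $(m,l]$ with $l\le n$, write
\[
\tau:=\Gamma_l-\Gamma_m,\quad\bar\gamma:=\max_{m<k\le l}\gamma_k,\quad g:=\sum_{m<k\le l}\gamma_k^2,\quad\cE:=\sum_{m<k\le l}\E_\Q[t_k],\quad\cR:=\sqrt g\,(\sigma+\kappa\sqrt\cE).
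\]

\begin{PROP}[Control on one block]\label{BLOCK}
With $C$ depending only on $L$ and on an upper bound for $\tau$,
\begin{align}
\big\|\max_{m\le k\le l}|\theta_k|\big\|&\le C(\|\theta_m\|+\cR),\label{B1}\\
\|\theta_l-\Phi_\tau(\theta_m)\|&\le C(\bar\gamma\|\theta_m\|+\cR).\label{B2}
\end{align}
\end{PROP}

\begin{proof}
Let $M_k:=\sum_{m<j\le k}\gamma_j\zeta_j$ and $U:=\sum_{m<k\le l}\gamma_k|u_k|$. By \eqref{ONE},
\begin{equation}\label{MART}
\|M_l\|^2\le2\sigma^2g+4\kappa^2\bar\gamma^2\cE\le4\cR^2,\qquad\|U\|\le\cR .
\end{equation}
The discrete Gronwall lemma gives $\max_k|\theta_k|\le e^{L\tau}(|\theta_m|+U+\max_k|M_k|)$. Doob's inequality then proves \eqref{B1}.

Let $X$ be the piecewise affine path with $X_{\Gamma_k}=\theta_k-M_k$ for $m\le k\le l$, and let $w$ be its control. On $(\Gamma_{k-1},\Gamma_k)$ we have $\dot X=-h(\theta_{k-1})+u_k$, so
\begin{equation}\label{CHI}
|X_s-\theta_{k-1}|\le\chi_k:=|M_{k-1}|+\gamma_k(L|\theta_{k-1}|+|u_k|),\qquad|w_s-u_k|\le L\chi_k .
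\end{equation}
By \eqref{GR}, $|\theta_l-\Phi_\tau(\theta_m)|\le|M_l|+e^{L\tau}(U+L\sum_k\gamma_k\chi_k)$. Now \eqref{B2} follows from \eqref{B1} and \eqref{MART}.
\end{proof}

Given $T\ge1$ and $n_0\ge1$ with $\gamma_k\le1$ for $k>n_0$, let $n_j$ be the first index such that $\Gamma_{n_j}-\Gamma_{n_{j-1}}\ge T$. We call the blocks $(n_{j-1},n_j]$ \emph{complete}. They have $\tau\in[T,T+1]$.

\section{Upper Bounds: Proof of the Main Results}

\subsection{Proof of Theorem \ref{T1}}
Fix $\lambda<\lambda_1<\lambda'<\lambda_*$. Choose $T$ so that $K_{\lambda'}e^{-\lambda'\tau}\le\frac12e^{-\lambda_1\tau}$ for $\tau\ge T$. Then choose $n_0$ so that $C\gamma_k\le\frac12e^{-\lambda_1(T+1)}$ for $k>n_0$, where $C$ is the constant in \eqref{B2}. On each complete block,
\[
\|\theta_l\|\le e^{-\lambda_1\tau}\|\theta_m\|+C\cR .
\]
Split $(0,n]$ into $(0,n_0\wedge n]$, complete blocks, and a last incomplete block. Index these by $j$, and let $s_j$ be the distance from the right end of block $j$ to $n$, measured in $\Gamma$. The indices defining $\theta_n^\sharp$ lie in the last two blocks, endpoints included. We iterate the last inequality, and use \eqref{B1} on the first block and on the last two. This gives
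\[
\|\theta_n^\sharp\|\le Ce^{-\lambda_1\Gamma_n}|\theta_0|+C\sum_je^{-\lambda_1s_j}\sqrt{g_j}\,(\sigma+\kappa\sqrt{\cE_j}).
\]
We have $\sum_je^{-2\lambda s_j}g_j\le Cv_n$, $\sum_je^{-2(\lambda_1-\lambda)s_j}\le C$ and $\sum_j\cE_j=t$. By Cauchy--Schwarz,
\begin{equation}\label{ENT}
\|\theta_n^\sharp\|\le C\big(e^{-\lambda\Gamma_n}|\theta_0|+\sigma\sqrt{v_n}+\kappa\sqrt{v_nt}\big).
\end{equation}
Take for $\Q$ the conditioning on the event in the theorem, if it has positive probability. Then \eqref{ENT} gives $r\le C\kappa\sqrt{v_nt}$, which is the claim after renaming $C$. \qed

\medskip
If \A{HS} holds and $\lambda_*>\beta$, choose $\lambda\in(\beta,\lambda_*)$. By \eqref{ST}, $v_k+e^{-2\lambda\Gamma_k}\le C\gamma_k$. So \eqref{ENT} gives the a priori bound
\begin{equation}\label{AP}
\|\theta_k\|\le C\sqrt{\gamma_k}\,(1+\sqrt t),\qquad1\le k\le n .
\end{equation}

\subsection{Proof of Theorem \ref{T3}(i)}
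Fix $\delta>0$, and write $\ell:=\ell_\delta$ and $W:=\sqrt{V_\delta}$. The deterministic facts we need are collected in the next proposition, which is proved in Appendix \ref{APP}.

\begin{PROP}[Control of the quasi-potential]\label{QP}
Let $\lambda_*>\beta$ and $0<\delta\le\kappa^2/4$.
\begin{enumerate}
\item The functions $\sqrt\ell$ and $W$ are Lipschitz, and $c_1|x|\le W(x)\le c_2|x|$ with $c_1,c_2>0$.
\item Every path on $[s_0,s_1]$ satisfies
\[
e^{2\beta s_1}V_\delta(x_{s_1})\le e^{2\beta s_0}V_\delta(x_{s_0})+\int_{s_0}^{s_1}e^{2\beta s}\ell(x_s,w_s)ds .
\]
\item There are $b>0$ and $C$ with the following property. For all $x$ and $\tau>0$, some path on $[-\tau,0]$ with $x_0=x$ satisfies
\[
\int_{-\tau}^0e^{2\beta s}\ell(x_s,w_s)ds\le V_\delta(x),\qquad|x_s|+|w_s|\le Ce^{(2b-\beta)s}|x|\quad\text{a.e.}
\]
\end{enumerate}
\end{PROP}

Set $D_k:=\|W(\theta_k)\|/\sqrt{\gamma_k}$. Fix $\lambda\in(\beta,\lambda_*)$, and choose $T\ge1$ with $2(c_2/c_1)K_\lambda e^{-(\lambda-\beta)T}\le1/8$. Consider a block $(m,l]$ with $m\ge n_0$ and $\tau\le T+1$, and let $\bar\omega:=\max_{m<k\le l}\omega_k$. By \eqref{ST}, if $n_0$ is large then $\bar\omega\le1$ and, for $m\le k\le l$, the step $\gamma_k$ is comparable to $\gamma_l$ and satisfies
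\begin{equation}\label{RAT}
\gamma_k/\gamma_l\le(1+C\bar\omega)\,e^{2\beta(\Gamma_l-\Gamma_k)},\qquad C\bar\omega\le1 .
\end{equation}

\emph{Step 1: a contracting estimate.} We have $\cR\le C\sqrt{\gamma_l}(1+\sqrt\cE)$. By \eqref{B2} and \eqref{RAT},
\[
D_l\le2(c_2/c_1)e^{\beta\tau}(K_\lambda e^{-\lambda\tau}+C\bar\gamma)D_m+C(1+\sqrt\cE).
\]
Enlarging $n_0$, we get on every complete block
\begin{equation}\label{E1}
D_l\le\tfrac14D_m+C_1(1+\sqrt\cE).
\end{equation}

\emph{Step 2: an estimate with the sharp constant.} Let $X$ be the path of \eqref{CHI}. By \eqref{ONE} and the Lipschitz property of $\sqrt\ell$, we have $\sqrt{\ell(X_s,w_s)}\le\sqrt{t_k}+C\chi_k$ on $(\Gamma_{k-1},\Gamma_k)$. Proposition \ref{QP}(2) and \eqref{RAT} give
\[
\frac{V_\delta(X_{\Gamma_l})}{\gamma_l}\le(1+C\bar\omega)\Big(\frac{V_\delta(\theta_m)}{\gamma_m}+\sum_{m<k\le l}(\sqrt{t_k}+C\chi_k)^2\Big).
\]
Also $W(\theta_l)\le W(X_{\Gamma_l})+C|M_l|$. By \eqref{MART}, $\|M_k\|^2\le C\gamma_l(1+\gamma_lt)$ on the block. The block has at most $C/\gamma_l$ indices, so \eqref{AP} and \eqref{ONE} give $\sum_k\|\chi_k\|^2\le C(1+\gamma_lt)$. We apply Minkowski's inequality, and use $\sqrt{\gamma_l}\le\bar\omega$ and $D_m+\sqrt\cE\le C(1+\sqrt t)$. On every block, complete or not, this yields
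\begin{equation}\label{E2}
D_l\le\sqrt{D_m^2+\cE}+C(1+\bar\omega\sqrt t).
\end{equation}

\emph{Step 3: the excess contracts.} Let $s_k:=(\sum_{i\le k}\E_\Q[t_i])^{1/2}$ and $B_k:=(D_k-s_k)_+$. Then $s_l^2=s_m^2+\cE$, and \eqref{E2} gives $B_l\le B_m+C(1+\bar\omega\sqrt t)$ on any block. On a complete block we can do better. Put $Z:=s_m+B_m\ge D_m$ and $\eta:=1/(4C_1)$.

If $\sqrt\cE\le\eta Z$, then \eqref{E1} gives $D_l\le Z/2+C_1$, and hence $B_l\le B_m/2+C_1$.

If $\sqrt\cE>\eta Z$, then convexity of $z\mapsto\sqrt{z^2+\cE}$ gives
\[
\sqrt{Z^2+\cE}-\sqrt{s_m^2+\cE}\le\frac{Z}{\sqrt{Z^2+\cE}}\,B_m\le\frac{B_m}{\sqrt{1+\eta^2}},
\]
and we use \eqref{E2}. So in both cases, with $c_0:=\max(1/2,(1+\eta^2)^{-1/2})<1$,
\[
B_l\le c_0B_m+C(1+\bar\omega\sqrt t).
\]

Choose $a>0$ with $c_0e^{a(T+1)}<1$. Suppose that $(n_0,n]$ consists of $J$ complete blocks and a remainder, numbered $J+1$. On block $j$ we have $\bar\omega_j\le\eps_ne^{a(T+1)(J+2-j)}$. Moreover $c_0^J\le Ce^{-a\Gamma_n}\le C\eps_n$, and $B_{n_0}\le C(1+\sqrt t)$ by \eqref{AP}. Therefore
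\[
B_n\le Cc_0^J(1+\sqrt t)+C\sum_{j=1}^{J+1}c_0^{J-j}(1+\bar\omega_j\sqrt t)\le C(1+\eps_n\sqrt t).
\]
For $n\le n_0$ the same bound follows from \eqref{AP}, since $\eps_n$ is then bounded below. We have proved
\[
\|W(\theta_n)\|\le\sqrt{\gamma_n}\,\big((1+C\eps_n)\sqrt t+C\big).
\]
The choice $\Q=\P(\cdot\,|\,\theta_n\in\mathcal B)$ gives \eqref{UP}. Decreasing $a$ increases $\eps_n$, so any smaller $a$ also works. \qed

\subsection{Proof of Corollary \ref{C1}}
Linearizing the flow gives $\|e^{-As}\|_{\rm op}\le K_\lambda e^{-\lambda s}$ for $\beta<\lambda<\lambda_*$. Let $\Sigma_\delta$ be defined like $\Sigma$, with $S+2\delta\,\mathrm{Id}$ in place of $S$. The noise is uniformly sub-Gaussian and Lipschitz in $\theta$, so
\begin{equation}\label{TAY}
\Lambda(\theta,p)=\tfrac12\langle p,Sp\rangle+o(|p|^2)\qquad\text{as }(\theta,p)\to0 .
\end{equation}
Fix $\tau$ and let $x\to0$. The path of Proposition \ref{QP}(3) has size $O(|x|)$. Variation of constants gives
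\[
x=e^{-A\tau}x_{-\tau}+\int_{-\tau}^0e^{As}w_s\,ds+o(|x|).
\]
Let $c:=1/\|\Sigma_\delta\|_{\rm op}$ and $p_s:=ce^{-2\beta s}e^{A^\top s}x$. We take the scalar product with $cx$, and use $\langle p_s,w_s\rangle\le\ell(x_s,w_s)+\Lambda(x_s,p_s)+\delta|p_s|^2$. With \eqref{TAY} we obtain
\[
c|x|^2\le Ce^{-(\lambda-\beta)\tau}|x|^2+V_\delta(x)+\tfrac12c^2\langle x,\Sigma_\delta x\rangle+o(|x|^2),
\]
where $C$ does not depend on $\tau$. Hence $\liminf_{x\to0}V_\delta(x)/|x|^2\ge1/(2\|\Sigma_\delta\|_{\rm op})$.

For small $\delta$ and $r_0$, it follows that $V_\delta(x)\ge\min(|x|,2r_0)^2/(2\|\Sigma\|_{\rm op}+\eta)$ for all $x$. Apply \eqref{UP} to $\mathcal B=\{|x|\ge r+C'\sqrt{\gamma_n}\}$ with $C'$ large. This proves the claim for large $n$. The finitely many other values of $n$ are covered by enlarging $C'$. \qed

\section{Lower Bounds: Proof of the Main Results}

\subsection{Steering the algorithm}\label{STEER}
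Assume \A{HS} and \A{ND}, and write $\ell:=\ell_0=\ell_{\delta_0}$. Nothing is assumed on $\lambda_*$ in this subsection. The function $\Lambda(\theta,\cdot)$ is smooth, strictly convex and superlinear. So the supremum defining $\ell(\theta,u)$ is attained at a unique point $p=p(\theta,u)$, which is continuous in $(\theta,u)$. It satisfies $\delta_0|p|^2\le\Lambda(\theta,p)\le\langle p,u\rangle$, and hence $|p|\le|u|/\delta_0$. Under the tilted law
\[
\nu^{\theta,u}(dy):=e^{\langle p,\xi(\theta,y)\rangle-\Lambda(\theta,p)}\mu(dy),
\]
the mean of $\xi(\theta,\cdot)$ is $u$. The entropy of this law is $\ell(\theta,u)\le|u|^2/(4\delta_0)$.

Let $(\bar x_k)_{m\le k\le n}$ be a deterministic sequence, and set
\[
\bar w_k:=\frac{\bar x_k-\bar x_{k-1}}{\gamma_k}+h(\bar x_{k-1}),\qquad e_k:=\theta_k-\bar x_k .
\]
Define $\Q$ by $\nu_k=\mu$ for $k\le m$, and by $\nu_k=\nu^{\theta_{k-1},u_k}$ for $m<k\le n$, where
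\[
u_k:=\bar w_k+h(\theta_{k-1})-h(\bar x_{k-1})-(\beta+2)e_{k-1}.
\]
Then $e_k=(1-(\beta+2)\gamma_k)e_{k-1}+\gamma_k\zeta_k$. By \eqref{ONE}, the conditional variance of $\zeta_k$ is at most $C(1+|u_k|^2)\le C(1+|\bar w_k|^2+|e_{k-1}|^2)$. For large $k$ we also have $\frac12\le\gamma_{k-1}/\gamma_k\le1+(2\beta+1)\gamma_k\le2$. Hence, if $m\ge n_0$ with $n_0$ large,
\begin{align}
\E_\Q[|e_k|^2\,|\,\F_{k-1}]&\le|e_{k-1}|^2+C\gamma_k^2(1+|\bar w_k|^2),\label{TR0}\\
\frac{\E_\Q[|e_k|^2\,|\,\F_{k-1}]}{\gamma_k}&\le(1-\gamma_k)\frac{|e_{k-1}|^2}{\gamma_{k-1}}+C\gamma_k(1+|\bar w_k|^2).\label{TR}
\end{align}
Finally, with $p_k:=p(\theta_{k-1},u_k)$,
\begin{equation}\label{LR}
\log\frac{d\Q}{d\P}=\Xi+N,\qquad\Xi:=\sum_{m<k\le n}\ell(\theta_{k-1},u_k),\qquad N:=\sum_{m<k\le n}\langle p_k,\zeta_k\rangle .
\end{equation}

\subsection{Proof of Theorem \ref{T3}(ii)}\label{LB}
The upper bound is part (i) with $\delta=\delta_0$. We now prove \eqref{LOW}. If $n\le n_0$, then $\gamma_n$ and $\eps_n$ are bounded below, and the ball in \eqref{LOW} has probability at least $1/2$ for large $C$. So let $n>n_0$. Take $b$ from Proposition \ref{QP}(3), choose $a\le b/2$, and set
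\[
D:=\frac{W(x)}{\sqrt{\gamma_n}},\qquad R:=1+D+\eps_nD^2,\qquad\tau_k:=\Gamma_n-\Gamma_k,
\]
\[
y_k:=\sqrt{\gamma_k}\,De^{-b\tau_k},\qquad\Delta_k:=1+\eps_nDe^{-b\tau_k/2}.
\]
Since $\sqrt{\gamma_k}\le\eps_ne^{a\tau_k}$, we have $1+y_k\le\Delta_k$.

\emph{Step 1: the target path.} Let $m$ be the largest index in $[n_0,n]$ with $De^{-b\tau_m}\le1$. If there is none, let $m=n_0$; in that case $e^{-b\tau_m/2}\le C\eps_n$. In both cases
\begin{equation}\label{M}
\tau_m\le1+b^{-1}\log(1+D),\qquad De^{-b\tau_m}\le C\Delta_m .
\end{equation}
Take the path of Proposition \ref{QP}(3) on $[-\tau_m,0]$, and steer along $\bar x_k:=x_{-\tau_k}$. By \eqref{ST}, $\sqrt{\gamma_n}\le C\sqrt{\gamma_k}\,e^{(b-\beta)\tau_k}$. Hence, on $P_k:=[-\tau_{k-1},-\tau_k]$,
\[
|x_s|+|w_s|+|\dot x_s|\le Cy_k .
\]
Likewise $|\bar x_m|\le Cy_m$. So $|\bar w_k|\le Cy_k$, and $\bar w_k$ differs from the average of $w$ over $P_k$ by $O(\gamma_ky_k)$.

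By Proposition \ref{QP}(1),
\begin{equation}\label{LL}
|\ell(\theta,u)-\ell(\theta',u')|\le C(|u|+|u'|)(|\theta-\theta'|+|u-u'|).
\end{equation}
Together with Jensen's inequality in the variable $u$, this gives
\[
\ell(\bar x_{k-1},\bar w_k)\le\frac1{\gamma_k}\int_{P_k}\ell(x_s,w_s)ds+C\gamma_ky_k^2 .
\]
For $s\in P_k$, \eqref{ST} shows that
\[
1-\gamma_ke^{2\beta s}/\gamma_n\le|\log(\gamma_ke^{2\beta s}/\gamma_n)|\le C\eps_n(1+\tau_k)e^{a\tau_k}.
\]
The last bound also holds for $\gamma_k$. Summing over $k$,
\begin{equation}\label{COST}
\sum_k\ell(\bar x_{k-1},\bar w_k)\le\frac{V(x)}{\gamma_n}+C\eps_n\sum_k(1+\tau_k)e^{a\tau_k}y_k^2\le D^2+C\eps_nD^2 .
\end{equation}

\emph{Step 2: the tracking error.} By \eqref{AP} under $\P$ and by \eqref{M}, $\|e_m\|^2\le C\gamma_m\Delta_m^2$. The sequence $\Delta_k$ is non-decreasing, so \eqref{TR} gives by induction
\[
\|e_k\|^2\le C\gamma_k\Delta_k^2,\qquad m\le k\le n .
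\]
For sums over $m<k\le n$, it follows that
\begin{align*}
&\sum y_k^2\le CD^2,&&\sum\|e_{k-1}\|^2\le C(\tau_m+\eps_n^2D^2)\le CR,\\
&\sum y_k^4\le C\eps_n^2D^4,&&\sum y_k\|e_{k-1}\|\le CD\Delta_n\le CR .
\end{align*}

\emph{Step 3: the likelihood ratio.} We have $|u_k-\bar w_k|\le C|e_{k-1}|$. By \eqref{LL} and \eqref{COST},
\[
\Xi\le D^2+C\eps_nD^2+C\sum(y_k|e_{k-1}|+|e_{k-1}|^2),
\]
so $\E_\Q[(\Xi-D^2)_+]\le CR$. The predictable bracket of the martingale $N$ is at most $C\sum|u_k|^2(1+|u_k|^2)$. Hence
\[
\langle N\rangle^{1/2}\le C\Big(1+\big(\textstyle\sum y_k^2\big)^{1/2}+\big(\sum y_k^4\big)^{1/2}+\sum|e_{k-1}|^2\Big),\qquad\E_\Q[\langle N\rangle^{1/2}]\le CR .
\]
Stopping $N$ before its bracket exceeds $KR^2$ gives $\Q(|N|>KR)\le K^{-1}+CK^{-1/2}$ for any $K>0$. So, for large $C$, the event
\[
G:=\big\{|e_n|\le C\sqrt{\gamma_n}\,\Delta_n,\ \ \Xi+N\le D^2+CR\big\}
\]
has $\Q(G)\ge1/2$. By \eqref{LR}, $\P(G)\ge\frac12e^{-D^2-CR}$. Since $\bar x_n=x$ and $\sqrt{\gamma_n}\Delta_n=\sqrt{\gamma_n}+\eps_nW(x)$, this proves \eqref{LOW}.

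\emph{Step 4: proof of \eqref{MAIN}.} One half is \eqref{UP}. For the other, let $x$ attain $I(r)$, so that $r\le|x|\le Cr$. Let $C_0$ be the constant in \eqref{LOW}, and suppose first that $C_0\eps_n\le1/2$. Move $x$ radially outwards, in any direction if $x=0$, by the distance $2C_0(\sqrt{\gamma_n}+\eps_n|x|)$. Call the new point $x'$. The ball of \eqref{LOW} around $x'$ lies in $\{|\theta|\ge r\}$, and $W(x')\le W(x)+C(\sqrt{\gamma_n}+\eps_nr)$. This gives \eqref{MAIN}.

For the finitely many other $n$, it suffices to prove $\P(|\theta_n|\ge r)\ge e^{-C(1+r)^2}$. Condition on $\F_{n-1}$, and choose a unit vector $z$ with $\langle z,\theta_{n-1}-\gamma_nh(\theta_{n-1})\rangle\ge0$. Then $|\theta_n|\ge\gamma_nZ$, where $Z:=\langle z,\xi(\theta_{n-1},Y_n)\rangle$. By \A{ND}, \eqref{LAM} and the Paley--Zygmund inequality, the event $\{pZ\ge\delta_0p^2-\log2\}$ has conditional probability at least $\frac14e^{-\kappa^2p^2}$ for each $p>0$. Take $p=C(1+r)$ with $C$ large. \qed

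\subsection{Proof of Theorem \ref{T3}(iii)}
By \eqref{TAY}, there are $\delta,\eta_0>0$ such that $\Lambda(\theta,p)\ge\delta|p|^2$ whenever $|\theta|,|p|\le2\eta_0$. Let $\mathcal U:=\{|\theta|\le\eta_0,\ |u|\le\delta\eta_0\}$. For $(\theta,u)\in\mathcal U$, a maximizer $p$ in the definition of $\ell_\delta(\theta,u)$ satisfies $|p|\le|u|/\delta\le\eta_0$. It is therefore a local, hence global, maximizer of the strictly concave function $\langle\cdot,u\rangle-\Lambda(\theta,\cdot)$. So on $\mathcal U$ we have $\ell_\delta=\ell_0$, and the laws $\nu^{\theta,u}$ exist with the properties listed in Section \ref{STEER}.

Since $\beta=0$, the paths of Proposition \ref{QP}(3) satisfy $|x_s|+|w_s|\le Ce^{2bs}|x|$. For small $|x|$ they stay in $\mathcal U$. Joining $0$ to $x_{-\tau}$ by a segment and letting $\tau\to\infty$ gives $V(x)\le V_\delta(x)$. The reverse inequality always holds. So $V=V_\delta$ near $0$, and $I(r)=\inf_{|x|\ge r}V_\delta(x)$ for small $r$. One half of \eqref{MAIN} now follows from (i).

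For the other half, choose $\eta_1>0$ such that $|x|\le\eta_1$ and $|e_{k-1}|\le\eta_1$ imply $(\theta_{k-1},u_k)\in\mathcal U$. For $|x|\le\eta_1$, repeat Section \ref{LB}, but take $\nu_k=\mu$ for $k>\vartheta:=\inf\{j\ge m:|e_j|>\eta_1\}$. Since $\{k\le\vartheta\}\in\F_{k-1}$, all the estimates hold with $e_k\mathbf 1_{k\le\vartheta}$ in place of $e_k$ and with the sums in \eqref{LR} stopped at $\vartheta$. It remains to check that $\Q(\vartheta\le n)\to0$ uniformly in $x$.

By \eqref{M}, $\tau_m\le C\log(2+1/\gamma_n)$. So \eqref{ST}, with $\beta=0$ and $\eta$ small, gives $\gamma_k\le C\sqrt{\gamma_n}$ for $m\le k\le n$. For large $n$ this forces $m>n_0$, and hence $\|e_m\|^2\le C\gamma_m$. As $|\bar w_k|\le C$, \eqref{TR0} yields
\[
\eta_1^2\,\Q(\vartheta\le n)\le\|e_{n\wedge\vartheta}\|^2\le C\Big(\gamma_m+\sum_{m<k\le n}\gamma_k^2\Big)\le C\sqrt{\gamma_n}\,(1+\tau_m)\longrightarrow0 .
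\]
Thus \eqref{LOW} holds for $|x|\le\eta_1$ and large $n$. The first part of Step 4 concludes. \qed

\subsection{Proof of Theorem \ref{T2}}
Theorem \ref{T1} shows that (a) implies (b). Assume (b). Then $\E[e^{|\theta_n|^2/(2C\gamma_n)}]\le1+C$. By the entropy inequality, every $\Q$ satisfies
\[
\|\theta_n\|^2\le C\gamma_n(1+\Ent(\Q|\P)).
\]

\emph{Step 1: a deterministic consequence.} Steer along any sequence with $m=n_0$ and $\bar x_{n_0}=0$. Put $\Upsilon:=1+\Gamma_n+\sum|\bar w_k|^2$. Summing \eqref{TR} gives $\|e_n\|^2/\gamma_n+\sum\|e_{k-1}\|^2\le C\Upsilon$. Hence $\Ent(\Q|\P)=\E_\Q[\Xi]\le C\Upsilon$, and
\begin{equation}\label{DISC}
|\bar x_n|^2\le C\gamma_n\Big(1+\Gamma_n+\sum_{n_0<k\le n}|\bar w_k|^2\Big).
\end{equation}
Since $\sum\gamma_n/\Gamma_n=\infty$ and $\sum\gamma_n^2<\infty$, there is a subsequence along which $\gamma_n\Gamma_n\to0$.

Let $(x_s)_{0\le s\le\tau}$ be a $C^1$ path. Extend it by the segment from $0$ to $x_0$ on $[-1,0]$, and by $0$ before time $-1$. Apply \eqref{DISC} to $\bar x_k:=x_{\tau+\Gamma_k-\Gamma_n}$. By Jensen's inequality and \eqref{ST},
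\[
\limsup_n\gamma_n\sum|\bar w_k|^2\le\int_{-1}^\tau e^{2\beta(s-\tau)}|w_s|^2ds .
\]
Letting $n\to\infty$ along the subsequence, we obtain, with $C$ independent of $\tau$ and of the path,
\begin{equation}\label{GAIN}
e^{2\beta\tau}|x_\tau|^2\le C\Big(|x_0|^2+\int_0^\tau e^{2\beta s}|w_s|^2ds\Big).
\end{equation}

\emph{Step 2: the case $\beta>0$.} The strict inequality comes from a nonlinear variant of Datko's theorem \cite{Da}. Follow the flow at reduced speed: $x_s:=\Phi_{(1-\eta)s}(x)$. The control is $w_s=\eta h(x_s)$. By \eqref{GAIN} and Gronwall's lemma, $e^{2\beta\tau}|x_\tau|^2\le C|x|^2e^{CL^2\eta^2\tau}$. Hence
\[
\lambda_*\ge\frac{\beta-CL^2\eta^2/2}{1-\eta},
\]
which exceeds $\beta$ for small $\eta>0$.

\emph{Step 3: the case $\beta=0$.} Taking $w=0$ in \eqref{GAIN} gives $|\Phi_s(x)|\le C|x|$. Let $A:=Dh(0)$. Apply \eqref{GAIN} to $\eta z_s$ and let $\eta\to0$, to get
\[
|z_\tau|^2\le C\Big(|z_0|^2+\int_0^\tau|\dot z_s+Az_s|^2ds\Big).
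\]
The choice $z_s=e^{-As}z$ shows that $e^{-As}$ is bounded. The choice $z_s=(s/\tau)e^{-As}z$ then gives $\|e^{-A\tau}\|_{\rm op}^2\le C/\tau$. So the eigenvalues of $A$ have positive real parts, and $0$ is locally exponentially stable. In particular, there are $\eta,s_1>0$ with $|\Phi_s(x)|\le|x|/2$ for $|x|\le\eta$ and $s\ge s_1$.

Next apply \eqref{DISC} to $\bar x_k:=\Phi_{\Gamma_k-\Gamma_{n_0+1}}(x)$ for $k>n_0$. Here $|\bar w_{n_0+1}|\le C|x|$, and $|\bar w_k|\le C\gamma_k|x|$ for later $k$. Since $\sum\gamma_k^2<\infty$,
\[
|\Phi_{\Gamma_n-\Gamma_{n_0+1}}(x)|^2\le C\gamma_n(1+\Gamma_n+|x|^2).
\]
For large $n$ in the subsequence, the right side is at most $|x|^2/4$ for all $|x|\ge\eta$. So there is $s>0$ with $|\Phi_s(x)|\le|x|/2$ for every $x$. Iterating, $\lambda_*\ge s^{-1}\log2>0$. \qed

\appendix
\section{Technical results}\label{APP}

\subsection{Proof of Proposition \ref{QP}(1) and (2)}
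By \eqref{LAM}, $|u|^2/\kappa^2\le\ell(\theta,u)\le|u|^2/(4\delta)$. A maximizer $p$ for $\ell(\theta,u)$ satisfies $\delta|p|^2\le\langle p,u\rangle$, so $|p|\le(\kappa/\delta)\sqrt{\ell(\theta,u)}$. Using this $p$ as a competitor for $\ell(\theta',u')$, and \eqref{LAM} again,
\[
\ell(\theta,u)\le\ell(\theta',u')+(\kappa/\delta)\sqrt{\ell(\theta,u)}\,\big(|u-u'|+2L|\theta-\theta'|\big).
\]
For non-negative numbers, $f^2\le g^2+cf$ implies $f\le g+c$. Hence $\sqrt\ell$ is Lipschitz.

A path starting at $0$ may be extended backwards by the constant $0$ at no cost. Adding $(1+s)_+(x'-x)$ to a path ending at $x$ gives a path ending at $x'$. By Minkowski's inequality, the square root of the action changes by at most $C|x'-x|$. So $W$ is Lipschitz, and $W(x)\le c_2|x|$ because $W(0)=0$.

Write $J(s,s')$ for the action $\int_s^{s'}e^{2\beta s''}\ell(x_{s''},w_{s''})ds''$ of a path. For $\lambda\in(\beta,\lambda_*)$ and any $T>0$, \eqref{GR} gives
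\begin{equation}\label{DET}
e^{\beta(s+T)}|x_{s+T}|\le K_\lambda e^{-(\lambda-\beta)T}e^{\beta s}|x_s|+C_T\sqrt{J(s,s+T)} .
\end{equation}
Choose $T$ with $K_\lambda e^{-(\lambda-\beta)T}\le1/2$, and iterate along a path from $0$ to $x$. We get $|x|\le2C_T\sqrt{J(-\tau,0)}$, and hence $W(x)\ge c_1|x|$. Assertion (2) follows by shifting paths in time and concatenating them. \qed

\subsection{Proof of Proposition \ref{QP}(3)}
By (2), and by cutting competitors for $V_\delta(x)$ at time $-\tau$,
\[
V_\delta(x)=\inf\big\{e^{-2\beta\tau}V_\delta(x_{-\tau})+J(-\tau,0):\ x_0=x\big\}.
\]
The infimum is attained. Indeed, along a minimizing sequence $x_{-\tau}$ is bounded and $w$ is bounded in $L^2$, so the paths are bounded in $H^1$. The integrand is continuous, non-negative and convex in the velocity, so Tonelli's lower semicontinuity theorem applies.

Take a minimizer, and let $F(s):=e^{2\beta s}V_\delta(x_s)$. The inequality in (2) is an equality on $[-\tau,0]$, and therefore on every subinterval. Thus $F(s')-F(s)=J(s,s')$. By (1), for a.e.\ $s$,
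\[
|w_s|^2/\kappa^2\le\ell(x_s,w_s)=e^{-2\beta s}F'(s)\le C|x_s|(|x_s|+|\dot x_s|)\le C|x_s|(|x_s|+|w_s|).
\]
Hence $|w_s|\le C|x_s|$.

For $T$ large, \eqref{DET} and (1) give, with some $C\ge1$,
\[
\sqrt{F(s+T)}\le\tfrac12\sqrt{F(s)}+C\sqrt{F(s+T)-F(s)} .
\]
Since $F$ is non-decreasing, this implies $F(s)\le(1-1/(4C^2))F(s+T)$ whenever $-\tau\le s\le-T$. So $F(s)\le Ce^{4bs}V_\delta(x)$ for some $b>0$ independent of $x$ and $\tau$. By (1), $|x_s|\le Ce^{(2b-\beta)s}|x|$. \qed

\end{document}
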